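\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\def\ol#1{{\overline{#1}}}
\def\ii{\sqrt{-1}}
\def\ep{\varepsilon}
\def\db{{\ol\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Vortex moduli and Ricci flow]{Vortex moduli and Ricci flow:
Comparison principle and Metrics of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C07, 53E20; Secondary 14D21, 30F45}
\keywords{Vortex equation, moduli space, $L^2$ metric, Ricci flow}

\begin{abstract}
The moduli space of one vortex on a compact Riemann surface $X$ is $X$
itself, so that the passage from a conformal metric to the $L^2$ metric
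can be iterated. We prove that the iterates converge in $C^\infty$ to
the Ricci flow as the size of the vortex tends to zero. This gives a
precise form to an analogy found by Manton. For a vortex of fixed size
and positive genus, the iterates of every metric above the Bradlow
bound converge, after rescaling, to the metric of constant curvature.
On the sphere the iteration stops, and its last admissible term is
asymptotically round. The proofs rest on a comparison principle: for
any number of vortices, the $L^2$ metric depends monotonically on the
metric of $X$.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric on a compact complex manifold $X$ induces an $L^2$
metric on every moduli space of solutions of the coupled vortex
equations over $X$. Biswas and Schumacher \cite{BS} called it the
\textit{vortex--moduli metric}, expressed it as a fiber integral, and
computed its curvature. Their formulas involve solutions which are not
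known explicitly, and it is hard to see from them how the new metric is
related to the given one. In particular, the semi--positivity of the
bisectional curvature asserted in \cite{BS} for curves does not hold in
general; see \cite{BR}.

We study this relation for triples of line bundles over a compact
connected Riemann surface $X$ of genus $g$. A conformal metric is
identified with its area form $\omega$. The equations reduce to the
vortex equation
\begin{equation}\label{vortex}
\ep\, c_1(L,h)\,=\,(1-|\phi|_h^2)\,\omega
\end{equation}
for a Hermitian metric $h$ on a line bundle $L$ of degree $N\geq1$ with
a nonzero holomorphic section $\phi$. The parameter $\ep>0$ is the area
taken up by one vortex. A solution exists if and only if
$\int_X\omega>N\ep$, and it is unique \cite{Br}. So the moduli space is
${\rm Sym}^N X$. Let $V_{N,\ep}(\omega)$ be its vortex--moduli form,
normalized as in Definition~\ref{def}.

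For $N=1$ the form $V_\ep(\omega):=V_{1,\ep}(\omega)$ is a new conformal
metric on $X$. Manton \cite{Ma} discovered that the family
$\ep\mapsto V_\ep(\omega)$ has many features of the Ricci flow
\begin{equation}\label{flow}
\frac{\partial\sigma}{\partial t}\,=\,-\frac{1}{4\pi}K_\sigma\,\sigma\,,
\qquad \sigma(0)\,=\,\omega\,.
\end{equation}
Here $K_\sigma$ is the Gauss curvature, and the usual time variable is
$t/8\pi$. The formal expansions in \cite{Ma,DDM} show that the two
families agree to first order in $\ep$, but not beyond. We obtain an
exact relation by iterating the construction. Put
\begin{equation}\label{iter}
\omega_0\,=\,\omega\,,\qquad \omega_{k+1}\,=\,V_\ep(\omega_k)\,.
\end{equation}
The area of $\omega_k$ is $A_k=A_0+k\ep(g-1)$, and the next term is
defined as long as $A_k>\ep$. The flow \eqref{flow} exists for all
$t\geq0$ if $g\geq1$, and for $0\leq t<A_0$ if $g=0$ \cite{Ha}.

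\begin{theorem}\label{thA}
Let $\omega$ be a smooth conformal metric, and let the solution $\sigma$
of \eqref{flow} exist on $[0,T]$. For every $m$ there is a constant $C$
such that
$$
\|\omega_k-\sigma(k\ep)\|_{C^m(X)}\,\leq\, C\ep
$$
for all sufficiently small $\ep$ and all $k$ with $k\ep\leq T$.
\end{theorem}

The iteration also has the long time behavior of the Ricci flow. In
positive genus this is true for vortices of any size.

\begin{theorem}\label{thB}
Let $\omega$ be a smooth conformal metric of area $A_0>\ep$.
\begin{enumerate}
\item Let $g\geq2$, and let $\nu$ be the conformal metric of constant
curvature and area one. There is a constant $C$ such that
$$
(A_k-C)\,\nu\,\leq\,\omega_k\,\leq\,(A_k+C)\,\nu\qquad\text{for all }k\,.
$$
In particular $\omega_k/A_k\to\nu$ uniformly.
\item Let $g=1$. Then $\omega_k$ converges exponentially fast in every
$C^m$--norm to the flat conformal metric of area $A_0$.
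\item Let $g=0$, and let $k=k(\ep)$ be the last index with $A_k>\ep$. As
$\ep\to0$, the metrics $\omega_k/A_k$ converge uniformly to the round
metric $\lim_{t\to A_0}\sigma(t)/(A_0-t)$.
\end{enumerate}
\end{theorem}

An expansion in $\ep$ is not enough for such statements. It loses
derivatives at each of an unbounded number of steps, and it gives no
information for large vortices. The missing control comes from the
following positivity property.

\begin{theorem}\label{thC}
Let $\omega$ and $\omega'$ be conformal metrics of area greater than
$N\ep$.
\begin{enumerate}
\item If $\omega\leq\omega'$, then
$V_{N,\ep}(\omega)\leq V_{N,\ep}(\omega')$ everywhere on
${\rm Sym}^NX$.
\item For $N=1$ we have
$\int_X|V_\ep(\omega)-V_\ep(\omega')|\leq\int_X|\omega-\omega'|$.
\end{enumerate}
\end{theorem}

We use the fiber integral formula of \cite{BS} (compare \cite{Pe}), the
local formula of Samols \cite{Sa}, and the area formula of Manton and
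Nasir \cite{MN}. Their short proofs are included in our normalization.
A variational K\"ahler potential for the vortex metric appears in
\cite{CM}. The principle that a monotone and consistent scheme converges
is due to Barles and Souganidis \cite{BaS}, and the link between the two
parts of Theorem~\ref{thC} is that of Crandall and Tartar \cite{CT}. The
closest model for Theorem~\ref{thA} is Berman's theorem \cite{Be} that
Donaldson's iteration of Bergman metrics approximates the
K\"ahler--Ricci flow. There the order is that of potentials, while here
it is the order of the metrics themselves. Our results are confined to
line bundles over Riemann surfaces; we do not obtain them for higher
ranks or dimensions.

The paper is organized as follows. Section~\ref{se:basic} contains the
definitions. In Section~\ref{se:comp} the fiber integral is
differentiated with respect to $\omega$, which gives Theorem~\ref{thC}.
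In Section~\ref{se:exp} the expansion for small vortices is established
to all orders. Theorem~\ref{thA} is proved in Section~\ref{se:flow}, and
Theorem~\ref{thB} in Section~\ref{se:const}.

\section{Basic definitions}\label{se:basic}

We set $dd^c=\frac{\ii}{2\pi}\partial\db$. In a holomorphic coordinate
$z$ on $X$ we write
$$
\omega\,=\,\rho\,\frac{\ii}{2\pi}\,dz\wedge d\ol z\,,
$$
so that $K_\omega\,\omega=-2\pi\,dd^c\log\rho$. Subscripts which are
coordinates denote partial derivatives. Norms refer to a fixed smooth
metric.

It will be useful to allow degenerate metrics. A form $\omega$ is called
\textit{admissible} if it is bounded, measurable and nonnegative, and
its area $A$ exceeds $N\ep$. We write $\omega^{(j)}\rightharpoonup\omega$
if the $\omega^{(j)}$ are uniformly bounded admissible forms converging
weakly to an admissible form $\omega$. The word \textit{metric} is
reserved for smooth positive forms.

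Let $S={\rm Sym}^NX$. Let $\cL$ be the line bundle of the universal
divisor in $X\times S$, and $\phi$ its canonical section. Fix a smooth
Hermitian metric $h_0$ on $\cL$ with Chern form $F_0$, and put
$Q=|\phi|^2_{h_0}$. For $h=e^{-v}h_0$, equation \eqref{vortex} on the
fiber $X\times\{s\}$ becomes
\begin{equation}\label{veq}
\ep(F_0+dd^cv)\,=\,(1-Qe^{-v})\,\omega\,.
\end{equation}
Integration gives
\begin{equation}\label{mass}
\int_X|\phi|^2\,\omega\,=\,A-N\ep\,.
\end{equation}
Up to sign, the linearization of \eqref{veq} is the operator
$$
D\eta\,=\,-\ep\,dd^c\eta+|\phi|^2\eta\,\omega\,.
$$

\begin{lemma}\label{le:cont}
For admissible $\omega$, equation \eqref{veq} has a unique solution
$v\in W^{2,p}(X)$, $2<p<\infty$. It satisfies $|\phi|\leq1$ and depends
smoothly on $s$. If $\omega^{(j)}\rightharpoonup\omega$, then the
solutions and all their derivatives with respect to $s$ and $\ol s$
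converge in $C^1(X)$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
For a metric $\omega$ the solution exists by \cite{Br}. Away from the
zeros of $\phi$, the function $u=\log|\phi|^2$ satisfies
$\ep\,dd^cu=(e^u-1)\omega$. The strong maximum principle yields
$|\phi|<1$.

For two solutions $v,v'$ with the same admissible $\omega$,
$$
\ep\int_Xd(v-v')\wedge d^c(v-v')+\int_XQ(e^{-v'}-e^{-v})(v-v')\,\omega\,=\,0\,.
$$
Both terms are nonnegative, and hence $v=v'$. In the same way $D$ is
injective. As it has index zero, $D:W^{2,p}\to L^p$ is an isomorphism.

Let $\omega^{(j)}\rightharpoonup\omega$ and $s_j\to s$, and let $v_j$ be
corresponding solutions with $|\phi|\leq1$. Then $dd^cv_j$ is bounded,
so $v_j$ is bounded in $W^{2,p}$ up to additive constants. These
constants are bounded by \eqref{mass}, because $\int_XQ\omega>0$ and
$A>N\ep$. A subsequence therefore converges in $C^1$ to a solution for
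$(\omega,s)$. Approximating $\omega$ by metrics we get existence with
$|\phi|\leq1$, and uniqueness then gives continuity.

Smoothness in $s$ follows from the implicit function theorem. The
inverses of $D$ are bounded along any sequence as above, since otherwise
a normalized limit would lie in the kernel of the limiting operator.
Now differentiate \eqref{veq} with respect to the parameters and use
induction on the order.
\end{proof}

Let $s$ now be the parameter of a holomorphic disk in $S$. In a local
holomorphic frame of $\cL$ write $\phi=f$ and $h=e^{-\psi}$. On each
fiber,
$$
a\,=\,f_s-\psi_sf\,,\qquad b\,=\,\psi_{s\ol z}\,d\ol z\,,\qquad
\kappa\,=\,\psi_{s\ol s}
$$
are respectively a global section of $\cL$, a global $(0,1)$--form and a
global function. They satisfy
\begin{equation}\label{ids}
\db a\,=\,-b\,\phi\,,\qquad
(|\phi|^2)_{s\ol s}\,=\,|a|^2-\kappa|\phi|^2\,.
\end{equation}

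\begin{definition}\label{def}
The vortex--moduli form $V_{N,\ep}(\omega)$ is the $(1,1)$--form on $S$
whose pull--back to any such disk is
$G\,\frac{\ii}{2\pi}ds\wedge d\ol s$, where
\begin{equation}\label{G}
G\,=\,\int_X|a|^2\,\omega+\ep\int_X\frac{\ii}{2\pi}\,\ol b\wedge b\,.
\end{equation}
\end{definition}

For a triple of line bundles $(E_1,E_2,\phi)$ with parameter $\alpha$,
the difference of the two coupled vortex equations is \eqref{vortex} for
$L={\rm Hom}(E_2,E_1)$ and $\ep=2\pi/\alpha$, once $\phi$ is rescaled.
On families with constant $E_1\otimes E_2$, the metric of \cite{BS} is a
constant multiple of \eqref{G}.

The form $V_{N,\ep}(\omega)$ is smooth and positive for every admissible
$\omega$. Indeed, if $G=0$, then $b=0$. So $a$ is holomorphic and
vanishes on a set of positive measure. Thus $f_s$ is a holomorphic
multiple of $f$, and the tangent vector to $S$ is zero.
Lemma~\ref{le:cont} implies
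\begin{equation}\label{cont}
\omega^{(j)}\rightharpoonup\omega\quad\Longrightarrow\quad
V_{N,\ep}(\omega^{(j)})\longrightarrow V_{N,\ep}(\omega)
\ \text{ in } C^\infty(S)\,.
\end{equation}
The construction commutes with automorphisms of $X$, and
\begin{equation}\label{scale}
V_{N,\ep}(\lambda\omega)\,=\,\lambda\,V_{N,\ep/\lambda}(\omega)
\qquad(\lambda>0)\,.
\end{equation}

\section{Fiber integral and comparison principle}\label{se:comp}

Let $\omega$ be an admissible metric, and let $F=F_0+dd^cv$ be the Chern
form of $h$ on $X\times S$. We apply $\partial_s\partial_{\ol s}$ to
\eqref{vortex}. By \eqref{ids} the result is
\begin{equation}\label{kappa}
D\kappa\,=\,|a|^2\,\omega\,.
\end{equation}
For a nonzero tangent vector, $a$ does not vanish identically. The
strong maximum principle therefore gives $\kappa>0$ everywhere on $X$.

Integrating \eqref{kappa} and using \eqref{vortex} once more, we find
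$$
G\,=\,\int_X\kappa\,\omega-\ep\int_X
\big(\psi_{s\ol s}\psi_{z\ol z}-|\psi_{s\ol z}|^2\big)
\frac{\ii}{2\pi}\,dz\wedge d\ol z\,.
$$
This is the fiber integral formula
\begin{equation}\label{fib}
V_{N,\ep}(\omega)\,=\,\int_XF\wedge\omega-\frac\ep2\int_XF\wedge F\,.
\end{equation}
For $N=1$ the form $F$ represents the diagonal of $X\times X$, whose
self--intersection is $2-2g$. Hence
\begin{equation}\label{area}
\int_XV_\ep(\omega)\,=\,A+\ep(g-1)\,.
\end{equation}

For $y\in X$ define a closed $(1,1)$--form on $S$ by
$$
\Gamma_y(\omega)\,=\,\big(F+dd^c|\phi|^2\big)\big|_{\{y\}\times S}\,.
$$

\begin{proposition}\label{pr:var}
Each $\Gamma_y(\omega)$ is a K\"ahler form, which for $N=1$ has area
one. For admissible metrics $\omega,\omega'$ we have
\begin{equation}\label{var}
V_{N,\ep}(\omega')-V_{N,\ep}(\omega)\,=\,
\int_0^1\!\int_{y\in X}\Gamma_y\big((1-t)\omega+t\omega'\big)\,
(\omega'-\omega)(y)\,dt\,.
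\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ids}, the coefficient of $\Gamma_y$ on a disk is
$$
|a|^2+(1-|\phi|^2)\,\kappa\,.
$$
It is positive for a nonzero tangent vector, since $|\phi|<1$ and
$\kappa>0$. For $N=1$ the area of $\Gamma_y$ is the degree of $\cL$ on
$\{y\}\times X$, which is one.

Consider the function on $S$ given by
$$
\cE\,=\,\ep\int_X\Big(\frac12\,dv\wedge d^cv-vF_0\Big)
+\int_X(v+Qe^{-v})\,\omega\,.
$$
We have $F^2=F_0^2+dd^c\big(v(2F_0+dd^cv)\big)$, and
$\int_XQe^{-v}\omega$ is constant on $S$ by \eqref{mass}. So \eqref{fib}
can be written as
$$
V_{N,\ep}(\omega)\,=\,\int_XF_0\wedge\omega-\frac\ep2\int_XF_0^2+dd^c\cE\,.
$$
Let $\omega$ move along a segment with velocity $\dot\omega$. The
solution $v$ varies smoothly, because $D$ is invertible. Equation
\eqref{veq} says that $\cE$ is stationary with respect to $v$. Therefore
$\dot\cE=\int_X(v+|\phi|^2)\,\dot\omega$, and the derivative of
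$V_{N,\ep}$ equals
$$
\int_XF_0\wedge\dot\omega+dd^c\int_X(v+|\phi|^2)\,\dot\omega
\,=\,\int_{y\in X}\Gamma_y(\omega)\,\dot\omega(y)\,.
$$
Integration along the segment gives \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
The first part follows from \eqref{var} and the positivity of
$\Gamma_y$. For the second part take absolute values in \eqref{var},
integrate over $S=X$, and use $\int\Gamma_y=1$.
\end{proof}

Both parts hold for all admissible forms. To see this, smooth them by a
heat semigroup, which preserves inequalities, and use \eqref{cont}.

\section{Asymptotic expansion of the vortex--moduli metric}\label{se:exp}

{}From now on $N=1$.

\subsection{A local formula}
Let $\omega$ be an admissible metric, and $z$ a coordinate centered at
$x\in X$. We use the same coordinate $s$ for the position of the vortex.
At $s=0$ put
$$
u\,=\,\log|\phi|^2\,,\qquad w\,=\,u_s\,=\,a/\phi\,,\qquad
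\Delta_\ep\,=\,\ep\rho^{-1}\partial_z\partial_{\ol z}\,.
$$
The operator $\Delta_\ep$ is globally defined. The functions
$u-\log|z|^2$ and $w+1/z$ are smooth near $x$, and on $X\setminus\{x\}$
\begin{equation}\label{uw}
-\Delta_\ep u+e^u-1\,=\,0\,,\qquad -\Delta_\ep w+e^uw\,=\,0\,.
\end{equation}
Since $b=-\db w$, the total integrand in \eqref{G} equals
$\ep\frac{\ii}{2\pi}\,d(\ol w\,\db w)$. Stokes' theorem on the
complement of a small disk gives the formula of Samols:
\begin{equation}\label{samols}
G(x)\,=\,\ep\,w_{\ol z}(0)\,.
\end{equation}
Here $w_{\ol z}$ is extended to $0$ by continuity.

\subsection{Small vortices}

\begin{proposition}\label{pr:exp}
There are forms $P_j(\omega)$, $j\geq1$, depending smoothly on the
$2j$--jet of the metric $\omega$, such that for each $n$
\begin{equation}\label{exp}
\Big\|V_\ep(\omega)-\omega-\sum_{j=1}^n\ep^jP_j(\omega)\Big\|_{C^0}
\,\leq\, C\ep^{n+1}\qquad(0<\ep\leq\ep_0)\,.
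\end{equation}
The constants $C$ and $\ep_0$ depend only on $n$, on a positive lower
bound for $\omega$, and on its $C^{2n+2}$--norm. Moreover
$$
P_1(\omega)\,=\,-\frac1{4\pi}K_\omega\,\omega\,=\,\frac12\,dd^c\log\rho\,.
$$
If $\omega$ has constant curvature, then $P_j(\omega)=0$ for all
$j\geq2$.
\end{proposition}

\begin{proof}
Take the coordinate $z$ from a fixed finite atlas, translated and scaled
so that $z(x)=0$ and $\rho(0)=1$. Put $z=\sqrt\ep\,\zeta$ and
$W=\sqrt\ep\,w$. Then $W+1/\zeta$ is smooth, and \eqref{samols} reads
\begin{equation}\label{sam2}
\frac{V_\ep(\omega)}{\omega}(x)\,=\,W_{\ol\zeta}(0)\,.
\end{equation}
The Taylor series of $\rho(\sqrt\ep\,\zeta)$ is
$\sum\ep^{j/2}p_j(\zeta,\ol\zeta)$, where $p_0=1$ and $p_j$ is
homogeneous of degree $j$.

We first solve \eqref{uw} formally. Let $u_0$ be the planar vortex
\cite[Chapter III]{JT}. It is the radial solution of
$(u_0)_{\zeta\ol\zeta}=e^{u_0}-1$ on $\C\setminus\{0\}$ for which
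$u_0-\log|\zeta|^2$ is smooth, and it decays exponentially together with
its derivatives. Put $W_0=-(u_0)_\zeta$. The functions $1-e^{u_0}$ and
$e^{u_0}W_0$ belong to the Schwartz space. The operator
$$
L_0\,=\,-\partial_\zeta\partial_{\ol\zeta}+e^{u_0}\,:\,
W^{2,2}(\C)\longrightarrow L^2(\C)
$$
is injective, and it is a compact perturbation of
$-\partial_\zeta\partial_{\ol\zeta}+1$. So it is invertible. The
identity
$(-\partial_\zeta\partial_{\ol\zeta}+1)\eta=L_0\eta+(1-e^{u_0})\eta$
shows that its inverse preserves the Schwartz space.

Substitute $\sum\ep^{j/2}u_j$ and $\sum\ep^{j/2}W_j$ in \eqref{uw},
multiplied by $\rho$. For $j\geq1$ this expresses $L_0u_j$ and $L_0W_j$
as Schwartz functions determined by the preceding terms. Hence there
are unique solutions $u_j,W_j$ in the Schwartz space. They are universal
polynomials in the coefficients of $p_1,\dots,p_j$. Under
$\zeta\mapsto-\zeta$, the function $u_j$ has parity $(-1)^j$, and $W_j$
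has parity $(-1)^{j+1}$. Thus $(W_j)_{\ol\zeta}(0)=0$ for odd $j$. Also
$(W_0)_{\ol\zeta}(0)=1$.

Next we estimate the error. Let $\chi(z)$ be a cut--off function which
is independent of $\ep$ and equals one near $x$. Set
$$
\widehat u\,=\,\chi\sum_{j=0}^{2n+1}\ep^{j/2}u_j\,,\qquad
\widehat W\,=\,\chi\sum_{j=0}^{2n+1}\ep^{j/2}W_j\,.
$$
By rapid decay, these functions satisfy \eqref{uw} up to errors which
are $O(\ep^{n+1})$ uniformly on $X$.

Choose $\beta\in C_c^\infty(\C)$ with $\beta\geq0$ and
$\beta=2-|\zeta|^2$ for $|\zeta|\leq1$. Suppose that $q\geq0$ on $X$,
and that $q\geq c>0$ outside the disk $|\zeta|\leq1$. For a small
constant $\theta>0$ the function $B=1+\theta\beta(\zeta)$ satisfies
\begin{equation}\label{barrier}
(-\Delta_\ep+q)B\,\geq\,c'\,>\,0\qquad\text{on }X\,,
\end{equation}
where $\theta$ and $c'$ are independent of $\ep$. This applies to
$q=e^{\widehat u}$. Consequently, for $C$ large and then $\ep$ small,
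$\widehat u\pm C\ep^{n+1}B$ are a strict supersolution and a strict
subsolution of the first equation in \eqref{uw}. Since $u-\widehat u$ is
smooth on $X$, the maximum principle gives $u-\widehat u=O(\ep^{n+1})$.

The function $e^{\widehat u}\widehat W$ is uniformly bounded, so the
smooth function $W-\widehat W$ satisfies
$$
(-\Delta_\ep+e^u)(W-\widehat W)\,=\,O(\ep^{n+1})\,.
$$
By \eqref{barrier} with $q=e^u$ we get $W-\widehat W=O(\ep^{n+1})$. The
interior gradient estimate on $|\zeta|\leq1$ gives the same bound for
its $\ol\zeta$--derivative at $0$. Together with \eqref{sam2} this
proves \eqref{exp}, with $P_j(\omega)/\omega=(W_{2j})_{\ol\zeta}(0)$.

The coefficients of an asymptotic expansion are unique, so they can be
computed in any centered coordinate with $\rho(0)=1$. There is one in
which $p_1=0$ and $p_2$ is a universal multiple of
$K_\omega(x)|\zeta|^2$. Hence $P_1(\omega)$ is a universal multiple of
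$K_\omega\omega$. By \eqref{area} and the Gauss--Bonnet theorem, applied
to a surface with $g\neq1$, the factor is $-1/4\pi$. Finally, a metric
of constant curvature has the same expression in suitable coordinates
at all points. Then $P_j(\omega)$ is a constant multiple of $\omega$,
and for $j\geq2$ its integral vanishes by \eqref{area}.
\end{proof}

\subsection{Estimates of derivatives}
The following crude bound requires no control of the derivatives of
$\omega$.

\begin{lemma}\label{le:poly}
Fix a metric $\nu$ and $\Lambda>1$. For each $m$ there are constants $C$
and $\ell$ such that $\|V_\ep(\omega)\|_{C^m}\leq C\ep^{-\ell}$ for all
small $\ep$ and all metrics $\omega$ with
$\Lambda^{-1}\nu\leq\omega\leq\Lambda\nu$.
\end{lemma}

\begin{proof}
On each fiber, $F_0+dd^cv$ is a nonnegative form of mass one, bounded by
$\Lambda\nu/\ep$. The Green function has a logarithmic singularity, so
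the oscillation of $v$ is $O(|\log\ep|)$. By \eqref{mass} the same bound
holds for $|v|$. Thus $e^{-v}$ is bounded by a power of $1/\ep$.

Since $\int_X(1-|\phi|^2)\omega=\ep$, we have $|\phi|^2\geq1/2$ on a set
of area at least $A-2\ep$. The Poincar\'e inequality gives
$\int_X\eta\,D\eta\geq c\,\ep\|\eta\|_{L^2}^2$ for real $\eta$. Hence
$D^{-1}:L^2\to W^{2,2}$ has norm $O(\ep^{-2})$. Differentiate
\eqref{veq} repeatedly with respect to $s$ and $\ol s$, and use
$W^{2,2}\subset L^\infty$. By induction, the $W^{2,2}$--norm of each
such derivative of $v$ is bounded by a power of $1/\ep$. The lemma
follows by differentiating \eqref{G}.
\end{proof}

\section{Convergence to the Ricci flow}\label{se:flow}

\begin{proof}[Proof of Theorem~\ref{thA}]
Fix $n\geq1$. On an interval slightly longer than $[0,T]$ we construct
metrics
$$
\sigma^\ep(t)\,=\,\sigma(t)+\sum_{j=1}^{n-1}\ep^j\sigma_j(t)\,,\qquad
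\sigma_j(0)=0\,,
$$
such that, uniformly for $t\in[0,T]$,
\begin{equation}\label{mod}
\sigma^\ep(t+\ep)\,=\,\sigma^\ep(t)+\sum_{j=1}^n\ep^jP_j(\sigma^\ep(t))
+O(\ep^{n+1})\,.
\end{equation}
Expand both sides in powers of $\ep$. The terms of order one agree by
\eqref{flow}. The terms of order $j+1$ agree if
$$
\frac{\partial\sigma_j}{\partial t}\,=\,
\frac12\,dd^c\Big(\frac{\sigma_j}{\sigma}\Big)+R_j\,,
$$
where $R_j$ is a smooth form determined by
$\sigma,\sigma_1,\dots,\sigma_{j-1}$. These linear parabolic equations
can be solved successively.

Let $|\delta|$ be at most a small fixed constant. The metrics
$\sigma^\ep(t)+\delta\omega$ are then uniformly positive and bounded in
$C^\infty$, and on them each $P_j$ is a Lipschitz function of $\delta$.
By \eqref{exp} and \eqref{mod},
\begin{equation}\label{step}
\big|V_\ep(\sigma^\ep(t)+\delta\omega)-\sigma^\ep(t+\ep)-\delta\omega\big|
\,\leq\,C(\ep|\delta|+\ep^{n+1})\,\omega\,.
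\end{equation}
Define $\delta_0=0$ and $\delta_{k+1}=(1+C\ep)\delta_k+C\ep^{n+1}$. Then
$\delta_k=O(\ep^n)$ for $k\ep\leq T$. Theorem~\ref{thC} and
\eqref{step} show by induction that $\omega_k$ is defined and satisfies
$$
\sigma^\ep(k\ep)-\delta_k\omega\,\leq\,\omega_k\,\leq\,
\sigma^\ep(k\ep)+\delta_k\omega\,.
$$
So the difference $\omega_k-\sigma^\ep(k\ep)$ is $O(\ep^n)$ in $C^0$. In
particular, for small $\ep$ the $\omega_k$ lie between two positive
multiples of $\omega$ which do not depend on $n$. By
Lemma~\ref{le:poly} the difference is $O(\ep^{-\ell})$ in $C^{2m}$, with
$\ell$ independent of $n$. Interpolation gives
$$
\|\omega_k-\sigma^\ep(k\ep)\|_{C^m}\,=\,O(\ep^{(n-\ell)/2})\,.
$$
Choose $n\geq\ell+2$. As $\sigma^\ep-\sigma=O(\ep)$ in $C^m$, the
theorem is proved.
\end{proof}

\section{Metrics of constant curvature}\label{se:const}

In this section we prove the three parts of Theorem~\ref{thB}.

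\subsection{Genus at least two}
Fix $\ep$, and put $\gamma=\ep(g-1)>0$. By \eqref{scale} and
Proposition~\ref{pr:exp} with $n=2$, there are constants $C_0$ and
$\lambda_0>\ep$ such that
\begin{equation}\label{hyp}
|V_\ep(\lambda\nu)-(\lambda+\gamma)\nu|\,\leq\,C_0\lambda^{-2}\,\nu
\qquad(\lambda\geq\lambda_0)\,.
\end{equation}
We may assume that $C_0\lambda_0^{-2}\leq\gamma/2$. A sequence which
starts at a value $\geq\lambda_0$ and obeys one of the two recursions
$$
\lambda\longmapsto\lambda+\gamma\pm C_0\lambda^{-2}
$$
grows at least linearly. So its correction terms are summable, and its
$k$--th term is $k\gamma+O(1)$.

Choose $\lambda\geq\lambda_0$ with $\omega\leq\lambda\nu$.
Theorem~\ref{thC} and the recursion with the plus sign give
$$
\omega_k\,\leq\,(A_k+C)\,\nu\,.
$$
Since $\omega_k$ has area $A_k$, it follows that
$\int_X|\omega_k-A_k\nu|\leq2C$. As $A_k\to\infty$, the measure of the
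set where $\omega_k<\lambda_0\nu$ tends to zero. Hence
$\min(\omega_k,\lambda_0\nu)\rightharpoonup\lambda_0\nu$. The comparison
principle for admissible forms, together with \eqref{cont} and
\eqref{hyp}, yields for large $k$
$$
\omega_{k+1}\,\geq\,V_\ep\big(\min(\omega_k,\lambda_0\nu)\big)
\,\geq\,\lambda_0\nu\,.
$$
{}From such an index on we use the recursion with the minus sign. After
increasing $C$, we get $\omega_k\geq(A_k-C)\nu$ for all $k$. This proves
the first part.

\subsection{Genus one}
Let $\nu$ be the flat metric of area one. Invariance under translations
and \eqref{area} give $V_\ep(\lambda\nu)=\lambda\nu$ for all
$\lambda>\ep$. Choose $\lambda$ with $\omega\leq\lambda\nu$. By
Theorem~\ref{thC}, all the $\omega_k$ belong to the weakly compact set
$$
\Big\{\omega'\,:\ 0\leq\omega'\leq\lambda\nu\,,\ \int_X\omega'=A_0\Big\}\,.
$$
By \eqref{cont} its image under $V_\ep$ is a $C^\infty$--compact set of
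metrics. The segments joining the $\omega_k$ to $A_0\nu$ therefore also
lie in a compact set of metrics. By Proposition~\ref{pr:var} there is a
constant $c\in(0,1)$ such that $\Gamma_y\geq c\,\nu$ along all these
segments, for all $y\in X$.

The form $\omega_k-A_0\nu$ has integral zero. So in \eqref{var} we can
replace $\Gamma_y$ by $\Gamma_y-c\,\nu$, which is nonnegative and has
area $1-c$. Thus
$$
\int_X|\omega_{k+1}-A_0\nu|\,\leq\,(1-c)\int_X|\omega_k-A_0\nu|\,.
$$
The sequence is bounded in every $C^m$--norm, and interpolation proves
the second part.

\subsection{Genus zero}
For a round metric $\nu$ of area one, invariance under rotations and
\eqref{area} give
\begin{equation}\label{round}
V_\ep(\lambda\nu)\,=\,(\lambda-\ep)\,\nu\qquad(\lambda>\ep)\,.
\end{equation}
The last admissible iterate has area at most $2\ep$. We must therefore
improve the error $O(\ep)$ of Theorem~\ref{thA} to $o(\ep)$, and follow
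the iteration up to the singular time.

By Hamilton and Chow \cite{Ha,Ch}, the metrics $\sigma(t)/(A_0-t)$
converge in $C^\infty$ to a round metric $\nu_*$. We also use the
stability of this convergence. Parametrize a solution of \eqref{flow} by
its area $\lambda$, and denote it by $\sigma_\lambda$. There is a number
$\mu\in(0,1)$ with the following property. For all $m$ and $\eta>0$
there is a $C^\infty$--neighborhood $U$ of $\nu_*$ such that a solution
with $\sigma_{\lambda_0}/\lambda_0\in U$ satisfies, for
$0<\lambda\leq\lambda_0$,
\begin{equation}\label{stab}
\sigma_\lambda=\lambda(\nu+r_\lambda)\,,\qquad
\|r_\lambda\|_{C^m}\leq\eta_\lambda:=\eta\,(\lambda/\lambda_0)^\mu\,,\qquad
\|\nu-\nu_*\|_{C^m}\leq\eta\,,
\end{equation}
where $\nu$ is round and has area one. This is the principle of
linearized stability for a manifold of equilibria \cite{PSZ}, combined
with parabolic regularity. It applies because the normalized flow, in
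the time $\log(\lambda_0/\lambda)$, is linearized by a positive multiple
of $\Delta+2$ acting on functions of mean zero on the unit sphere. The
kernel is the tangent space to the family of round metrics, and the rest
of the spectrum is negative.

Take $m=6$. Fix a small number $\eta$ and a large number $M$. Below, $C$
and the implied constants do not depend on $\eta$, $M$ or $\ep$. Choose
$t_0<A_0$ such that $\sigma(t_0)/(A_0-t_0)$ lies in the interior of $U$,
and put $k_0=\lfloor t_0/\ep\rfloor$ and $\lambda_0=A_{k_0}$. By
Theorem~\ref{thA} we have $\omega_{k_0}/\lambda_0\in U$ for small $\ep$.
{}From now on $\sigma_\lambda$ is the Ricci flow which starts at
$\omega_{k_0}$, and $\nu$ is given by \eqref{stab}.

\begin{lemma}\label{le:sph}
For $M\ep\leq\lambda\leq\lambda_0$ and $|\delta|\leq\ep$,
$$
\big|V_\ep(\sigma_\lambda+\delta\nu)-\sigma_{\lambda-\ep}-\delta\nu\big|
\,\leq\,C\Big(\frac{\eta_\lambda\,\ep^2}{\lambda}+\frac{\ep^3}{\lambda^2}\Big)\nu\,.
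$$
\end{lemma}

\begin{proof}
Write $\sigma_\lambda+\delta\nu=(\lambda+\delta)(\nu+r')$ with
$r'=\lambda r_\lambda/(\lambda+\delta)$. By \eqref{scale} and
\eqref{exp},
$$
V_\ep(\sigma_\lambda+\delta\nu)\,=\,\sigma_\lambda+\delta\nu+\ep P_1(\nu+r')
+\frac{\ep^2}{\lambda+\delta}P_2(\nu+r')+O(\ep^3/\lambda^2)\,.
$$
Here $P_2(\nu+r')=O(\eta_\lambda)$, because $P_2(\nu)=0$, and
$$
P_1(\nu+r')\,=\,P_1(\nu+r_\lambda)+O(\eta_\lambda\ep/\lambda)\,.
$$
The flow equation is $d\sigma_\lambda/d\lambda=-P_1(\nu+r_\lambda)$, and
$P_1(\nu)=-\nu$. Hence $dr_\lambda/d\lambda=O(\eta_\lambda/\lambda)$ in
$C^2$, and
$$
\sigma_{\lambda-\ep}\,=\,\sigma_\lambda+\ep P_1(\nu+r_\lambda)
+O(\eta_\lambda\ep^2/\lambda)\,.
$$
Subtraction proves the lemma.
\end{proof}

Sum the bounds of Lemma~\ref{le:sph} over the values $\lambda=A_k$ in
$[M\ep,\lambda_0]$. The sum is at most $C(\eta+1/M)\,\ep$, which we may
assume to be less than $\ep$. Let $k_1$ be the first index with
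$A_{k_1}<M\ep$. Induction with Theorem~\ref{thC}, as in
Section~\ref{se:flow}, gives
$$
|\omega_k-\sigma_{A_k}|\,\leq\,C(\eta+1/M)\,\ep\,\nu
\qquad(k_0\leq k\leq k_1)\,.
$$
For fixed $\eta$ and $M$, formula \eqref{stab} shows that
$\sigma_{A_{k_1}}-A_{k_1}\nu=o(\ep)$. So, for small $\ep$, the inequality
\begin{equation}\label{last}
|\omega_k-A_k\nu|\,\leq\,\theta\ep\,\nu\,,\qquad\theta:=2C(\eta+1/M)<1\,,
\end{equation}
holds for $k=k_1$. If $A_k>2\ep$, then both forms
$(A_k\pm\theta\ep)\nu$ are admissible. By \eqref{round} and
Theorem~\ref{thC}, inequality \eqref{last} then passes from $k$ to
$k+1$. It therefore holds for $k=k(\ep)$, where $A_k>\ep$. We conclude
that
$$
\limsup_{\ep\to0}\big\|\omega_{k(\ep)}/A_{k(\ep)}-\nu_*\big\|_{C^0}
\,\leq\,C(\eta+1/M)\,.
$$
Letting $\eta\to0$ and $M\to\infty$ completes the proof of
Theorem~\ref{thB}. \qed

\end{document}
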